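\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{thmsimple}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
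\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}

\title[Heights in isogeny classes of motives]{Heights in isogeny classes of motives without the Mumford--Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on the geometric isogeny class of any pure motive over a number field, the Kato--Koshikawa height takes finitely many values below any given bound. Lin proved this assuming the adelic Mumford--Tate conjecture and two conjectures on Hodge classes. We assume none of these, nor semisimplicity. We also determine the order of growth of the height in the isogeny class, and show that the number of values grows exponentially with the bound. Under Lin's hypotheses we obtain finiteness of isomorphism classes.
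\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Faltings' proof of the Mordell conjecture \cite{Fal} depends on controlling the height of an abelian variety under isogenies defined over a fixed number field. When isogenies over $\Qbar$ are allowed, the isogeny class becomes infinite, and Mocz conjectured that only finitely many of its members lie below any given height. For elliptic curves this follows from the formulas of Nakkajima--Taguchi \cite{NT} and Szpiro--Ullmo \cite{SU}. Mocz studied the CM case \cite{Moc}, and Kisin and Mocz proved the conjecture for abelian varieties satisfying the Mumford--Tate conjecture \cite{KM}.

Kato \cite{Kat} and Koshikawa \cite{Kos} extended the Faltings height to motives. Following \cite{Lin}, a \emph{Koshikawa motive} over a number field $F$ is a pair $M=(\mathbf M,\hat T)$. Here $\mathbf M$ is the system of realizations of a pure Grothendieck motive over $F$, and $\hat T=\prod_pT_p$ is a Galois-stable $\hat\Z$-lattice in its adelic \'etale realization. The height $h(M)$ is defined when $\mathbf M$ has semistable reduction everywhere, and we include this in the definition. The geometric isogeny class $\mathscr I(M)_{\Qbar}$ consists of the pairs $M'=(\mathbf M,\hat T')$, where $\hat T'=\prod_pT'_p$ is any lattice commensurable with $\hat T$. Each of them is defined over a finite extension of $F$.

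Koshikawa showed that the members defined over $F$ have finitely many heights \cite[Theorem 9.8]{Kos}. For the whole class, Lin proved the following.

\begin{thmsimple}[{\cite[Theorem B]{Lin}}]
Suppose that $M$ satisfies the adelic Mumford--Tate conjecture, and that its Hodge classes are absolute Hodge and de Rham. Then for every $c$, the height takes finitely many values less than $c$ on $\mathscr I(M)_{\Qbar}$.
\end{thmsimple}

Our first result removes all three hypotheses and counts the values.

\begin{thmintro}\label{thmA}
Let $M$ be any Koshikawa motive. For every real number $c$, the set
\[
H(c)=\{h(M')\mid M'\in\mathscr I(M)_{\Qbar},\ h(M')<c\}
\]
is finite. If $M$ has only one nonzero Hodge number, then $h$ is constant on $\mathscr I(M)_{\Qbar}$. Otherwise there are $a_1,a_2>0$ such that $e^{a_1c}\le\#H(c)\le e^{a_2c}$ for all large $c$.
\end{thmintro}

We deduce this from a description of the height up to bounded factors. Differences of heights are unaffected by Tate twists and by finite extensions of $F$. We therefore make two normalizations throughout the paper. First, $\mathbf M$ is a summand of rank $n\geq1$ of $H^w(\mathcal X)$, cut out by an algebraic correspondence on a smooth projective variety $\mathcal X/F$. Second, all its $p$-adic algebraic monodromy groups are connected, which can be arranged by a theorem of Serre \cite[6.14]{LP}.

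Let $N_p\subset\GL(T_p)$ be the closed subgroup generated by the images of all inertia groups above $p$, and let $\cB_p\subset\End(T_p)$ be its $\Z_p$-span. Define the \emph{conductor} $f(M')$ of $M'\in\mathscr I(M)_{\Qbar}$ to be the least positive integer $f$ such that
\[
f\cdot\cB_pT'_p\subset T'_p\quad\text{for all }p.
\]

\begin{thmintro}\label{thmB}
Put $\gamma=1/\lcm(2,[F:\Q])$. For every $\eps>0$ there is a constant $c_0=c_0(M,\eps)$ such that all $M'\in\mathscr I(M)_{\Qbar}$ satisfy
\[
(\gamma-\eps)\log f(M')-c_0\ \le\ h(M')\ \le\ \frac{wn}{4}\log f(M')+c_0 .
\]
\end{thmintro}

For $H^1$ of a semistable elliptic curve over $\Q$ we have $\gamma=wn/4=1/2$, so both coefficients are attained in that case.

Theorem \ref{thmB} also tells us exactly when finiteness of values can be improved to finiteness of isomorphism classes. Let $\cE$ be the $\Q$-algebra of endomorphisms of the system of realizations $\mathbf M$ which are defined over some finite extension of $F$. Two members of $\mathscr I(M)_{\Qbar}$ are isomorphic if an element of $\cE^\times$ carries one lattice to the other. Let $\cA_p$ be the ring of endomorphisms of $T_p$ commuting with $\cE$. It contains $\cB_p$.

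\begin{thmintro}\label{thmC}
The following are equivalent.
\begin{enumerate}
\item For all $k\ge1$ and all $c$, there are finitely many isomorphism classes of height less than $c$ in $\mathscr I(M^{\oplus k})_{\Qbar}$.
\item The ring $\prod_p\cB_p$ has finite index in $\prod_p\cA_p$.
\end{enumerate}
When they hold, Theorem \ref{thmB} remains true with $f(M')$ replaced by the least exponent of the cokernel of an isogeny $M'\to M$. They hold under the hypotheses of Lin's theorem.
\end{thmintro}

\begin{rmk}
We do not prove (1) for all motives. By Theorem \ref{thmC}, it would imply that every $p$-adic realization of $\mathbf M$ is semisimple with commutant $\cE\otimes\Q_p$, which is open in general. Theorems \ref{thmA} and \ref{thmB} use neither property.
\end{rmk}

\subsection{Proof outline}

Koshikawa's isogeny formula has the form
\[
h(M')-h(M)=\sum_p\delta_p(T'_p)\log p,
\]
where $\delta_p$ is a function on lattices built from degrees of torsion Breuil--Kisin modules. As in \cite{KM} and \cite{Lin}, we treat a fixed prime and all large primes separately.

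The conjectures assumed in \cite{Lin} supply a symmetry between Hodge--Tate cocharacters, show that these cocharacters generate the monodromy group, and describe the Galois image modulo $p$. We replace the symmetry by Faltings' argument with determinants. We do not know that the cocharacters generate the monodromy group, and for this reason we work with $N_p$ in place of the Galois image. A priori, the $N_p$-stable lattices are not defined over a common number field. Without semisimplicity, they may also form infinitely many isomorphism classes of $N_p$-modules.

We therefore compare a lattice $\Lambda$ with the lattice $\Lambda^+=\cB_p\Lambda$ that it generates, and not with $T_p$. The function $\delta_p$ is submodular, so a lower bound for $\delta_p(\Lambda+p^k\Lambda^+)-\delta_p(\Lambda^+)$ shows that $\delta_p$ drops on passing from $\Lambda$ to $\Lambda\cap p^k\Lambda^+$. Repeating this step gives Theorem \ref{thmB}.

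\subsubsection{Fixed prime case}
We obtain the lower bound by compactness, letting the representation of $N_p$ on $\Lambda^+$ degenerate along with the sublattice $\Lambda$. A theorem of Liu shows that degrees are continuous in such a limit. The same theorem shows that $\delta_p$ takes finitely many values on $N_p$-stable lattices.

\subsubsection{Varying prime case}
Here $k=1$ suffices. We need to know that an $N_p$-orbit modulo $p$ does not concentrate in a proper subspace of its span. This follows from the shape of the tame inertia characters, without identifying the group.

\subsubsection{Sources}
Lemma \ref{lem:HT} is a form of the estimate in \cite[\S6]{Lin}, and Lemma \ref{lem:tame} is a variant of \cite[Corollary 3.4.13]{KM}. The idea of averaging such estimates over an orbit also comes from these papers. Submodularity is part of the Harder--Narasimhan formalism of \cite{LWE,CP}; for the Faltings height see \cite{Rem}. Lemma \ref{lem:det} is the argument of \cite{Fal}, which was adapted to motives in \cite{Kos}. Our use of tame inertia goes back to Serre \cite{Ser}.

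\subsection{Organization of the paper}
In \S\ref{sec:BKF} we prove the local results. In \S\ref{sec:heights} we recall the isogeny formula and set up the descent, and \S\ref{sec:weights} contains the global input. The fixed prime and varying prime cases occupy \S\ref{sec:fixed} and \S\ref{sec:varying}, and the latter ends with the proofs of Theorems \ref{thmA} and \ref{thmB}. Theorem \ref{thmC} is proved in \S\ref{sec:iso}.

\section{Notation}

\begin{itemize}
\item $\Gal_K$ is the absolute Galois group of a field $K$, and $\ell(-)$ is the length of a module. Lattices have full rank. Haar measures have total mass $1$.
\item $C$ is the completion of $\Qbar_p$, and $\breve\Q_p=W(\Fpbar)[1/p]\subset C$. The valuations $v$ on $C$ and $C^\flat$ satisfy $v(p)=v(p^\flat)=1$.
\item $\Ainf=W(\cO_C^\flat)$, and $\xi$ generates the kernel of $\theta:\Ainf\to\cO_C$. We put $\mathfrak t=[(\zeta_p,\zeta_{p^2},\dots)]-1$. Thus $\theta(\mathfrak t)=\zeta_p-1$ and $v(\mathfrak t\bmod p)=1/(p-1)$.
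\item $\omega$ is the $p$-adic cyclotomic character or its reduction modulo $p$. The character $\omega^{-r}$ has Hodge--Tate weight $r$. The \emph{weights} of a $p$-adic representation are its Hodge--Tate weights, counted with multiplicity.
\end{itemize}

\section{Breuil--Kisin--Fargues modules}\label{sec:BKF}

Let $K\subset C$ be a finite extension of $\Q_p$ or $\breve\Q_p$, with residue field $k_K$ and absolute ramification index $e$. Choose a uniformizer $\pi$, with Eisenstein polynomial $E(u)$, and a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, generating an extension $K_\infty$. Put $\fS=W(k_K)[[u]]$, with Frobenius $\varphi(u)=u^p$. We use the flat map $\fS\to\Ainf$ given by $u\mapsto[\pi^\flat]$, without the Frobenius twist of \cite{Lin}. An $\fS$-module $\fM$ with a Frobenius has \emph{height $\le w$} if $E^w$ kills the cokernel of $\varphi^*\fM\to\fM$.

In this section $V$ denotes a semistable representation of $\Gal_K$ with weights in $[0,w]$, and $b(V)$ is the sum of its weights. All lattices lie in such representations.

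\subsection{Results of Kisin and Liu}

We state these in covariant form.

\begin{theorem}\label{thm:BK}
Let $P\subset V$ be a $\Gal_K$-stable lattice.
\begin{enumerate}
\item The \'etale $\varphi$-module of $P|_{\Gal_{K_\infty}}$ contains a unique finite free $\varphi$-stable $\fS$-lattice $\fM(P)$ of height $\le w$. It is functorial in $P$.
\item The submodule $\bM(P)=\fM(P)\otimes_\fS\Ainf$ of $P\otimes W(C^\flat)$ does not depend on $\pi^\flat$, does not change when $K$ is enlarged, and satisfies
\[
\mathfrak t^w(P\otimes\Ainf)\subset\bM(P)\subset P\otimes\Ainf .
\]
\item The $\BdR$-span of $\varphi(\bM(P))$ in $V\otimes\BdR$ is $\Xi=D_{\mathrm{dR}}(V)\otimes_K\BdR$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[2.1.12, 2.1.15]{Kis}. For (2) and (3), see \cite[\S\S2.1--2.3, 3.1--3.2]{Liu18}.

\begin{theorem}[{\cite[Theorem 2.4.2]{Liu07}}]\label{thm:liu}
There is an integer $\kappa\ge0$, depending only on $K$ and $w$, with the following property. Let $\fN_1,\fN_2$ be finitely generated $\fS$-modules of height $\le w$, killed by a power of $p$ and without $u$-torsion. Then every $\varphi$-equivariant $\fS$-linear map $g:\fN_1[1/u]\to\fN_2[1/u]$ satisfies $p^\kappa g(\fN_1)\subset\fN_2$.
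\end{theorem}

If $ew<p-1$, one can take $\kappa=0$. Indeed, let $\fC$ be the reduction modulo $p$ of the finite length module $(g(\fN_1)+\fN_2)/\fN_2$, and let $u^a$ generate its annihilator in $k_K[[u]]$. Multiplication by $E^w$ on $\varphi^*\fC$ factors through $\fC$. Hence $pa\le a+ew$, so $a=0$.

\subsection{Degrees}

Let $\Lambda'\subset\Lambda$ be arbitrary lattices in $V$, and enlarge $K$ so that both are stable. Then $\fM(\Lambda')\subset\fM(\Lambda)$, with equality after inverting $p$. Since $\Ainf[1/p]\cap W(C^\flat)=\Ainf$, we have
\begin{equation}\label{eq:sat}
\bM(\Lambda')=\bM(\Lambda)\cap(\Lambda'\otimes W(C^\flat)),
\end{equation}
and similarly over $\fS$. So $\fN=\fM(\Lambda)/\fM(\Lambda')$ has no $u$-torsion, and $\varphi^*\fN\to\fN$ is injective. Define
\[
\deg(\Lambda/\Lambda')=\frac1e\,\ell\bigl(\coker(\varphi^*\fN\to\fN)\bigr).
\]
This is the normalized length \cite{CP} of the cokernel of Frobenius on $\bM(\Lambda)/\bM(\Lambda')$, where $\cO_C^\flat/a$ has normalized length $v(a)$. In particular it is independent of $K$. It depends on the pair of lattices and not only on their quotient.

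More generally, let $\fN$ be any finitely generated $\fS$-module killed by a power of $p$, with a map $\varphi^*\fN\to\fN$ that is bijective after inverting $u$. Let $\ind(\fN)$ be the length of the cokernel of this map minus the length of its kernel. As $\varphi:\fS\to\fS$ is finite flat of degree $p$, the function $\ind$ is additive in exact sequences, and
\begin{equation}\label{eq:ind}
\ind(\fC)=(1-p)\ell(\fC)\quad\text{if $\fC$ has finite length.}
\end{equation}

\begin{lemma}\label{lem:deg}
The degree is additive in chains of lattices, and
\begin{enumerate}
\item $0\le\deg(\Lambda/\Lambda')\le w\,\ell(\Lambda/\Lambda')$ and $\deg(\Lambda/p\Lambda)=b(V)$;
\item $\deg((\Lambda_1+\Lambda_2)/\Lambda_2)\le\deg(\Lambda_1/(\Lambda_1\cap\Lambda_2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Additivity follows from that of $\ind$. It reduces the inequality in (1) to the case of length one, where $\fN$ is free of rank one over $k_K[[u]]$ and has height $\le w$. The determinant of Frobenius on $\fM(\Lambda)$ is a unit times a power of $E$, and the exponent is $b(V)$ by Theorem \ref{thm:BK}(3). This proves (1). The map
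\[
\fM(\Lambda_1)/\fM(\Lambda_1\cap\Lambda_2)\to\fM(\Lambda_1+\Lambda_2)/\fM(\Lambda_2)
\]
is bijective after inverting $u$, so it is injective with cokernel of finite length. Now (2) follows from \eqref{eq:ind}.
\end{proof}

\subsection{Congruent lattices}

\begin{lemma}\label{lem:cong}
Let $P,P_1$ be $\Gal_K$-stable lattices, possibly in different representations, and let $g:P/p^{k+\kappa}\to P_1/p^{k+\kappa}$ be an equivariant isomorphism. Then $g$ induces an isomorphism $\fM(P)/p^k\cong\fM(P_1)/p^k$. If $p^kP\subset\Lambda\subset P$ and $p^kP_1\subset\Lambda_1\subset P_1$ are lattices, not necessarily stable, which correspond under $g$, then $\deg(P/\Lambda)=\deg(P_1/\Lambda_1)$.
\end{lemma}

\begin{proof}
The map $g$ gives an isomorphism $(\fM(P)/p^{k+\kappa})[1/u]\cong(\fM(P_1)/p^{k+\kappa})[1/u]$. By Theorem \ref{thm:liu}, the coefficients of negative powers of $u$ in its matrix are killed by $p^\kappa$, so they vanish modulo $p^k$. The same holds for $g^{-1}$, and this proves the first claim. The second follows because, by \eqref{eq:sat}, $\bM(P)/\bM(\Lambda)$ is the image of $\bM(P)/p^k$ in $(P/\Lambda)\otimes W(C^\flat)$.
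\end{proof}

The functor $\fM$ is not exact, but its failure to be exact is determined modulo a fixed power of $p$.

\begin{lemma}\label{lem:exact}
Let $0\to P'\to P\to P''\to0$ be an exact sequence of $\Gal_K$-stable lattices. Let $P_1\subset P$ be a stable lattice, with induced sequence $0\to P_1'\to P_1\to P_1''\to0$. If the two sequences are equivariantly isomorphic modulo $p^{2\kappa}$, then
\[
\deg(P/P_1)=\deg(P'/P_1')+\deg(P''/P_1'').
\]
\end{lemma}

\begin{proof}
The kernel of $\fM(P)\to\fM(P'')$ is reflexive, hence free, and it has height $\le w$ by the snake lemma. So it equals $\fM(P')$. Let $\fC$ be the cokernel. The image of $\fM(P)$ in $\fM(P'')/p^{\kappa+1}$ has height $\le w$ and no $u$-torsion, and it becomes the whole module after inverting $u$. Theorem \ref{thm:liu} gives $p^\kappa\fC\subset p^{\kappa+1}\fC$, so $p^\kappa\fC=0$. Thus $\fC$ has finite length and is the cokernel of $\fM(P)/p^\kappa\to\fM(P'')/p^\kappa$. By Lemma \ref{lem:cong}, the corresponding module $\fC_1$ for $P_1$ has the same length.

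The cohomology groups of the complex
\[
\fM(P')/\fM(P_1')\to\fM(P)/\fM(P_1)\to\fM(P'')/\fM(P_1'')
\]
are $0$, $\ker(\fC_1\to\fC)$ and $\coker(\fC_1\to\fC)$. By \eqref{eq:ind}, the alternating sum of $\ind$ over its terms is $(1-p)(\ell(\fC)-\ell(\fC_1))=0$.
\end{proof}

\subsection{Degrees and Hodge--Tate weights}

For $0\ne x\in\wedge^dV$, let $\wt(x)$ be the largest $r$ such that $x$ has a nonzero component of weight $r$ in the Hodge--Tate decomposition of $\wedge^dV\otimes C$.

\begin{lemma}\label{lem:HT}
Let $P\subset V$ be a lattice, let $L\subset P$ be any submodule of rank $d\geq1$, and let $x$ generate $\wedge^dL$. Then
\[
\limsup_{k\to\infty}\frac1k\deg\bigl(P/(L+p^kP)\bigr)\le b(V)-\wt(x).
\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $\Fil_j\subset V_C$ be the sum of the components of weight $\le j$, and let $\pi_j:V_C\to V_C/\Fil_j$ be the projection. Taking bases adapted to this filtration, we find
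\begin{equation}\label{eq:dims}
\sum_{j\ge0}\dim V_C/\Fil_j=b(V),\qquad\sum_{j\ge0}\dim\pi_j(L_C)=\wt(x).
\end{equation}
Put $Q=(V\otimes\BdR)/\Xi$. If $(y_i)$ is a basis of $D_{\mathrm{dR}}(V)$ adapted to the Hodge filtration, with degrees $r_i$, then $(\xi^{-r_i}y_i)$ is a basis of $V\otimes\BdR$. So multiplication by $\xi^j$ identifies $V_C/\Fil_j$ with $\xi^jQ/\xi^{j+1}Q$.

For a lattice $\Lambda$, filter the image of $\bM(\Lambda)$ in $Q$ by its intersections with the $\xi^jQ$, and let $Q_j(\Lambda)\subset V_C/\Fil_j$ be the graded pieces. This image is the base change to $\Ainf$ of $\fM(\Lambda)/\varphi^*\fM(\Lambda)$, which has no $p$-torsion. By flatness, $Q_j(\Lambda)$ is the base change of the analogous graded piece over $\fS$. It is therefore a finite free $\cO_C$-lattice, and for $\Lambda\subset P$ we have
\[
\deg(P/\Lambda)=\sum_{j\geq0}[Q_j(P):Q_j(\Lambda)],
\]
where the bracket is the valuation of the determinant of the inclusion.

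By Theorem \ref{thm:BK}(2), $Q_j(\Lambda)$ contains $p^w\pi_j(\Lambda\otimes\cO_C)$. For $\Lambda=L+p^kP$, it thus contains a fixed lattice in $\pi_j(L_C)$ and $p^k$ times a fixed lattice in a complement. Hence
\[
[Q_j(P):Q_j(L+p^kP)]\le k\bigl(\dim V_C/\Fil_j-\dim\pi_j(L_C)\bigr)+O(1).
\]
Sum over $j$ and use \eqref{eq:dims}.
\end{proof}

\begin{lemma}\label{lem:scalar}
Suppose $k_K=\Fpbar$. On a semistable representation with all weights equal, $\Gal_K$ acts by scalars. In any semistable representation, the image of $\Gal_K$ has connected Zariski closure.
\end{lemma}

\begin{proof}
If all weights are $0$, weak admissibility forces Frobenius on $D_{\mathrm{st}}$ to have slope $0$ and the monodromy to vanish, so the representation is trivial. Twisting gives the first claim. A representation of the component group of the Zariski closure is semistable, since semistable representations form a Tannakian subcategory. It has finite image, so its weights are $0$ and it is trivial.
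\end{proof}

\subsection{Degrees and tame inertia weights}

Now let $K=\breve\Q_p$ and $\pi=p$. The group $\Gal_{K_\infty}$ is the absolute Galois group of $\Fpbar((u))$, and it has the same tame quotient as $\Gal_K$. The $\Fpbar^\times$-valued characters of this quotient are the $\eta_s$, for $s\in\Z_{(p)}/\Z$, defined by $g(u^s)=\eta_s(g)u^s$. We have $\eta_{1/(p-1)}=\omega$.

Let $X$ be an $\F_p$-representation of $\Gal_K$. The Jordan--H\"older factors of $X\otimes\Fpbar$ are characters $\eta_s^{-1}$ with $0\le s<1$. We call these numbers $s$ the \emph{exponents} of $X$, and the integers $\lfloor ps\rfloor$ its \emph{weights}. The multiset of exponents is invariant under $s\mapsto ps-\lfloor ps\rfloor$. So if $b$ is the sum of the weights, then $\sum s=b/(p-1)$ and $\det X=\omega^{-b}$. Likewise, if all weights are at most $r$, then all exponents are at most $r/(p-1)$.

\begin{theorem}[Fontaine--Laffaille \cite{FL}]\label{thm:FL}
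Let $P$ be a stable lattice in a crystalline representation of $\Gal_K$ with weights in $[0,p-2]$. Then $P/p$ has the same weights as $P[1/p]$. If a subrepresentation of $P/p$ has all weights equal, then $\Gal_K$ acts on it by scalars.
\end{theorem}

Indeed, $P/p$ and its subquotients come from Fontaine--Laffaille modules. The jumps of the filtration are additive in exact sequences, and for simple objects they are the weights \cite[Th\'eor\`eme 5.3]{FL}. A module over $\Fpbar$ with a single jump is a sum of copies of one module of rank one.

Let $P\subset V$ be a stable lattice, put $U=P/p$, and suppose $wd\le p-2$. For $0\ne x\in\wedge^dU$, choose $a\in C^\flat$ such that $ax$ generates $C^\flat x\cap\wedge^d(\bM(P)/p)$, and put $\wt(x)=(p-1)v(a)$. Theorem \ref{thm:BK}(2) shows that $0\le\wt(x)\le wd$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item If $pP\subset\Lambda\subset P$, the space $\Lambda/pP$ has dimension $d$, and $x$ generates $\wedge^d(\Lambda/pP)$, then $\deg(\Lambda/pP)=\wt(x)$.
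\item Let $X\subset\wedge^dU$ be a nonzero subrepresentation with largest weight $t$. Then $\wt\ge(1-1/p)t$ outside a proper subspace of $X$. If $\dim X=1$, then $\wt=t$ on $X\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sat}, $\bM(\Lambda)/p\bM(P)$ is a direct summand of the free $\cO_C^\flat$-module $\bM(P)/p$. Its top exterior power is generated by $ax$, and $\varphi(ax)=a^{p-1}\cdot ax$. This proves (1).

Let $r$ be the maximum of $\wt$ on $X\setminus\{0\}$. Since $\wt(x+y)\le\max(\wt x,\wt y)$, the vectors with $\wt<r$, together with $0$, form a proper subspace. Let $s$ be an exponent of $X$. Choose a subrepresentation $X_1\subset X$ and an equivariant surjection $X_1\otimes\Fpbar\to\eta_s^{-1}$, and extend it linearly to $\lambda:X_1\otimes C^\flat\to C^\flat$. Put
\[
\mathbb X=(X_1\otimes C^\flat)\cap\wedge^d(\bM(P)/p).
\]
This is the base change of a saturated submodule of $\wedge^d(\fM(P)/p)$, so it is generated by $\Gal_{K_\infty}$-invariant vectors of $X_1\otimes\Fpbar((u))^{\mathrm{sep}}$. The map $\lambda$ sends such vectors into $u^s\Fpbar((u))$. Hence $\lambda(\mathbb X)=u^{s+j}\cO_C^\flat$ for an integer $j$.

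On the other hand, $a(X_1\otimes\cO_C^\flat)\subset\mathbb X\subset X_1\otimes\cO_C^\flat$ when $v(a)=r/(p-1)$. Therefore $0\le s+j\le r/(p-1)<1$. It follows that $j=0$ and $\lfloor ps\rfloor\le pr/(p-1)$, which gives $r\ge(1-1/p)t$. If $\dim X=1$, then $\mathbb X=a(X\otimes\cO_C^\flat)$, so $r=(p-1)s=t$.
\end{proof}

\section{Heights on motives}\label{sec:heights}

\subsection{The Galois representations}

Fix a prime $p$. Write $T=T_p$, $V=T[1/p]$, $N=N_p$ and $\cB=\cB_p$. Let $\Gamma\subset\GL(T)$ be the image of $\Gal_F$ and $G_p$ its Zariski closure. The group $N$ is normal in $\Gamma$. Besides the connectedness of $G_p$, we use the following facts.
\begin{itemize}
\item At places above $p$, the representation $V$ is semistable, and it is crystalline if $p$ is large. Its weights lie in $[0,w]$, and their sum is $wn/2$ by Hodge symmetry.
\item At the other finite places, inertia acts unipotently.
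\item At places of good reduction not above $p$, the characteristic polynomial of geometric Frobenius has rational coefficients independent of $p$, and its roots are Weil numbers of weight $w$ \cite{Del,KaM}.
\end{itemize}

Let $\Omega$ be the set of embeddings $\tau:\Qbar\to\Qbar_p$, with its $\Gal_\Q$-invariant probability measure. Put $K_\tau=\tau(F)\breve\Q_p$. The embedding $\tau$ identifies $\Gal_{K_\tau}$ with an inertia subgroup of $\Gal_F$, whose image we denote by $I_\tau\subset N$. A subscript $\tau$ on $\deg$, $\wt$ or $b$ refers to this action. There are finitely many fields $K_\tau$, and we fix a constant $\kappa=\kappa_p$ as in Theorem \ref{thm:liu} which works for all of them. For large $p$ we take $\kappa_p=0$.

As a left module over itself, $\cB[1/p]$ embeds in $\End(V)\cong V^{\oplus n}$. Hence every finitely generated $\cB[1/p]$-module is a semistable representation of each $\Gal_{K_\tau}$ with weights in $[0,w]$, and \S\ref{sec:BKF} applies to it.

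For $\sigma\in\Gal_F$, the action of $\sigma$ on $V$ intertwines the inertia actions at $\tau\sigma$ and at $\tau$. Thus
\begin{equation}\label{eq:transport}
\deg_{\tau\sigma}(\Lambda/\Lambda')=\deg_\tau(\sigma\Lambda/\sigma\Lambda').
\end{equation}
If the image of $\sigma$ lies in $N$, the same identity holds for lattices in any finitely generated $\cB[1/p]$-module.

\subsection{Formula for height change under isogeny}

By additivity of degrees, there is a unique function $\delta=\delta_p$ on the lattices in $V$ such that $\delta(T)=0$ and
\begin{equation}\label{eq:delta}
\delta(\Lambda')-\delta(\Lambda)=\frac w2\,\ell(\Lambda/\Lambda')-\int_\Omega\deg_\tau(\Lambda/\Lambda')\,d\tau\qquad(\Lambda'\subset\Lambda).
\end{equation}
If both lattices are $\Gal_{F'}$-stable, the integral is a sum over the places $\mathfrak p\mid p$ of $F'$ with coefficients $[F'_{\mathfrak p}:\Q_p]/[F':\Q]$. In particular $\delta$ has rational values. The only property of the height that we need is the isogeny formula \cite[Proposition 8.1]{Kos}, \cite[\S\S4.5--4.6]{Lin}:
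\begin{equation}\label{eq:isog}
h(M')-h(M)=\sum_p\delta_p(T'_p)\log p .
\end{equation}

Lemma \ref{lem:deg} and \eqref{eq:transport} give, for $\sigma\in\Gamma$ and $\Lambda'\subset\Lambda$,
\begin{gather}
\delta(p\Lambda)=\delta(\sigma\Lambda)=\delta(\Lambda),\qquad|\delta(\Lambda')-\delta(\Lambda)|\le\frac w2\,\ell(\Lambda/\Lambda'),\label{eq:lip}\\
\delta(\Lambda_1+\Lambda_2)+\delta(\Lambda_1\cap\Lambda_2)\le\delta(\Lambda_1)+\delta(\Lambda_2).\label{eq:submod}
\end{gather}

\subsection{Descent}

For a lattice $\Lambda\subset V$, put $\Lambda^+=\cB\Lambda$, and let $m(\Lambda)$ be the least $m\ge0$ with $p^m\Lambda^+\subset\Lambda$. Thus $f(M')=\prod_pp^{m(T'_p)}$. Applying \eqref{eq:lip} to both inclusions $p^{m(\Lambda)}\Lambda^+\subset\Lambda\subset\Lambda^+$ and averaging, we get
\begin{equation}\label{eq:upper}
\delta(\Lambda)\le\delta(\Lambda^+)+\frac{wn}4\,m(\Lambda).
\end{equation}

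\begin{lemma}\label{lem:descent}
Suppose that $\delta\ge\delta_0$ on all $N$-stable lattices. Let $\beta>0$ and $m_0\ge0$, and suppose that for every lattice $\Lambda$ with $m(\Lambda)>m_0$ there is an integer $k\ge1$ such that
\begin{equation}\label{eq:step}
\delta(\Lambda+p^k\Lambda^+)-\delta(\Lambda^+)\ge\beta k .
\end{equation}
Then $\delta(\Lambda)\ge\delta_0+\beta(m(\Lambda)-m_0)$ for every lattice $\Lambda$.
\end{lemma}

\begin{proof}
Among the finitely many lattices between $p^aT$ and $p^{-a}T$, those minimizing $\delta$ are closed under sums by \eqref{eq:submod}. The largest of them is $\Gamma$-stable. As $a$ is arbitrary, $\delta\ge\delta_0$ on all lattices.

If $m(\Lambda)>m_0$, choose $k$ as in \eqref{eq:step} and put $\Lambda_1=\Lambda\cap p^k\Lambda^+$. Then $\delta(\Lambda_1)\le\delta(\Lambda)-\beta k$ by \eqref{eq:submod}. Since $p^k\Lambda\subset\Lambda_1\subset\Lambda$, we also have $m(\Lambda)\le m(\Lambda_1)+k$. Repeat with $\Lambda_1$. As $\delta$ is bounded below, after finitely many steps $k_1,\dots,k_j$ we reach a lattice with $m\le m_0$. Then $m(\Lambda)\le m_0+\sum k_i$ and $\delta(\Lambda)\ge\delta_0+\beta\sum k_i$.
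\end{proof}

\section{Weights of subrepresentations of \texorpdfstring{$N$}{N}}\label{sec:weights}

In this section either $R=\Q_p$ and $p$ is arbitrary, or $R=\F_p$ and $p$ is sufficiently large in terms of $M$. In the second case we assume in particular that $p$ is unramified in $F$, that $V$ is crystalline above $p$, and that $p>\max(2^n,wn+1)$. Weights at $\tau$ are then defined in both cases. We let $1\le d\le n$.

\subsection{Galois subquotients}

\begin{lemma}\label{lem:det}
Let $Z$ be a $\Gamma$-subquotient of $\wedge^dT\otimes R$, and let $b_\tau(Z)$ be the sum of its weights at $\tau$. Then $\int_\Omega b_\tau(Z)\,d\tau=\frac{wd}2\dim Z$.
\end{lemma}

\begin{proof}
The character $\psi=\det Z$ is unramified at the finite places not above $p$, and it equals $\omega^{-b_\tau(Z)}$ on $\Gal_{K_\tau}$. Choose a prime $q\ne p$ above which there is good reduction. When $R=\F_p$, choose it independently of $p$. The reciprocity law for the principal id\`ele $q$ gives
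\[
\prod_{\mathfrak q\mid q}\psi(\mathrm{Frob}_{\mathfrak q})^{e_{\mathfrak q}}=q^b\quad\text{in }R,\qquad b=[F:\Q]\int_\Omega b_\tau(Z)\,d\tau\in\Z,
\]
where $\mathrm{Frob}_{\mathfrak q}$ is geometric Frobenius and $e_{\mathfrak q}$ is the ramification index over $q$. The left side is a product $\alpha$ of Frobenius eigenvalues on $V$, or the reduction of such a product. The complex absolute values of $\alpha$ are $q^{[F:\Q]wd\dim Z/2}$. So it suffices to show $\alpha=q^b$, which is clear if $R=\Q_p$. If $R=\F_p$, then $\alpha$ and $b$ lie in finite sets independent of $p$, since the weights of $Z$ lie in $[0,wd]$. For large $p$, the congruence between $\alpha$ and $q^b$ therefore forces equality.
\end{proof}

\begin{lemma}\label{lem:isotypic}
Every irreducible $\Gamma$-subquotient $Z$ of $\wedge^dT\otimes R$ is a direct sum of copies of one irreducible $R[N]$-module.
\end{lemma}

\begin{proof}
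By Clifford's theorem $Z$ is semisimple over $N$, and $\Gamma$ permutes its isotypic components transitively. There are at most $2^n$ components. If $R=\Q_p$, the stabilizer of a component is Zariski dense in the connected group $G_p$, so there is only one.

Let $R=\F_p$. The permutation action is unramified above $p$ by the definition of $N$. It is unramified at the other finite places because inertia there acts through a $p$-group and $p>2^n$. By the Hermite--Minkowski theorem, it factors through $\Gal(F_1/F)$ for a finite Galois extension $F_1$ independent of $p$.

Put $J=(2^n)!$ and fix an auxiliary prime $p_0$. Consider the elements of $G_{p_0}$ whose distinct eigenvalues on $\wedge^dT_{p_0}$ have distinct $J$th powers. They form a Zariski open set containing $1$, namely the locus where $\alpha_i-\zeta\alpha_j\neq0$ for all eigenvalues $\alpha_i,\alpha_j$ and all $\zeta\ne1$ with $\zeta^J=1$. Every coset of $\Gal_{F_1}$ in $\Gal_F$ has Zariski dense image in $G_{p_0}$. By Chebotarev's theorem, we can thus represent each element of $\Gal(F_1/F)$ by a Frobenius element in this open set, at a place of good reduction not above $p_0$.

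Fix these finitely many representatives. Their eigenvalues are algebraic numbers independent of $p$. So for large $p$, the distinct eigenvalues of each representative on $Z$ have distinct $J$th powers. But an automorphism which permutes $k$ direct summands cyclically, with $1<k\leq 2^n$, has two eigenvalues whose ratio is a primitive $k$th root of unity. Hence the representatives fix every component, and there is only one.
\end{proof}

\subsection{A gap for the largest weight}\label{ss:gap}

Let $U$ be one of the following:
\begin{itemize}
\item if $R=\Q_p$, an $n$-dimensional $\cB[1/p]$-module with the same character as $V$;
\item if $R=\F_p$, the reduction $P/p$ of an $N$-stable lattice $P\subset V$.
\end{itemize}
By the Brauer--Nesbitt theorem, $\wedge^dU$ and $\wedge^dT\otimes R$ have the same Jordan--H\"older factors over $N$. Let $W\subset U$ be a subspace of dimension $d$, let $x$ generate $\wedge^dW$, and put
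\[
X=R[N]\,x\subset\wedge^dU .
\]
Let $t_\tau$ be the largest weight of $X$ at $\tau$.

\begin{prop}\label{prop:gap}
The integer $t_\tau$ depends only on $\tau|_F$. The number $\int_\Omega t_\tau\,d\tau-wd/2$ is zero if $W$ is $N$-stable, and is at least $\gamma$ otherwise.
\end{prop}

\begin{proof}
By Lemma \ref{lem:isotypic}, a direct sum of copies of any given Jordan--H\"older factor of $X$ is the restriction to $N$ of a $\Gamma$-subquotient of $\wedge^dT\otimes R$. The weights of such a subquotient depend only on $\tau|_F$, so the same holds for $X$. By Lemma \ref{lem:det}, the mean of the weights of $X$ has integral $wd/2$. Therefore $\int t_\tau\,d\tau\ge wd/2$. The integral lies in $[F:\Q]^{-1}\Z$, so the difference lies in $\gamma\Z$.

The difference is zero exactly when, for every $\tau$, all weights of $X$ at $\tau$ are equal. This holds if $W$ is stable, since then $\dim X=1$. Conversely, if it holds, each $I_\tau$ acts on $X$ by scalars, by Lemma \ref{lem:scalar} or Theorem \ref{thm:FL}. Then $N$ preserves the line $Rx$, and so it preserves $W$.
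\end{proof}

\subsection{Orbits avoid proper subspaces}

For a subspace $Y\subset X$, let $\nu(Y)$ be the Haar measure of $\{\sigma\in N\mid\sigma x\in Y\}$.

\begin{prop}\label{prop:escape}
Let $Y\subsetneq X$ be a subspace. If $R=\Q_p$, then $\nu(Y)=0$. If $R=\F_p$ and $0<\eps<1$, then $\nu(Y)\le\eps$ as soon as $p$ is large in terms of $M$ and $\eps$.
\end{prop}

\begin{proof}
Fix $0<\eps<1$ in either case. Put $\eps_{2^n}=\eps$ and $\eps_{j-1}=\eps_j^2/8$, and let $J=\lceil2/\eps_1\rceil$. Suppose that some proper subspace has $\nu>\eps$. Choose a proper subspace $Y$ of minimal dimension $j$ subject to $\nu(Y)>\eps_j$. Then $j\ge1$, and the intersection of two distinct $N$-translates of $Y$ has $\nu\le\eps_{j-1}$. If $Y$ had $k=\lceil2/\eps_j\rceil\leq 3/\eps_j$ distinct translates, inclusion--exclusion would give
\[
1\ge k\eps_j-\binom k2\eps_{j-1}\ge2-\frac9{16}.
\]
So $Y$ has fewer than $J$ translates. We show that every $I_\tau$ preserves $Y$. Then $Y$ is $N$-stable and contains a translate of $x$, so $Y=X$, a contradiction.

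If $R=\Q_p$, a subgroup of finite index in $I_\tau$ preserves $Y$, and the claim follows from the connectedness in Lemma \ref{lem:scalar}. As $\eps$ was arbitrary, this settles the first case.

If $R=\F_p$, the image of $I_\tau$ in $\GL(X)$ is generated by a normal $p$-subgroup and an element $g$ of order prime to $p$. The $p$-subgroup preserves $Y$ if $p>J$, and $g^{J!}$ preserves $Y$. Let $s,s'$ be exponents of $X$ at $\tau$ such that $\eta_s(g)^{J!}=\eta_{s'}(g)^{J!}$. Then $\eta_s^{J!}=\eta_{s'}^{J!}$, so $J!(s-s')\in\Z$. By Theorem \ref{thm:FL} we have $|s-s'|\le wn/(p-1)$, and hence $s=s'$ once $p-1>wn\,J!$. The semisimple element $g$ is then a polynomial in $g^{J!}$, so it preserves $Y$.
\end{proof}

\section{Main result: fixed prime case}\label{sec:fixed}

\begin{theorem}\label{thm:fixed}
Let $p$ be any prime.
\begin{enumerate}
\item The function $\delta$ takes finitely many values on $N$-stable lattices.
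\item For every $0<\beta<\gamma$, the function $\delta(\Lambda)-\beta m(\Lambda)$ is bounded below on the set of all lattices in $V$.
\end{enumerate}
\end{theorem}

\subsection{Lattices stable under inertia}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(1)]
Choose a composition series $0=V_0\subset\dots\subset V_r=V$ of $\cB[1/p]$-modules. Filter each $N$-stable lattice $P$ by the $P\cap V_j$, with graded pieces $\gr_jP\subset\gr_jV$.

Each $\gr_jV$ has finitely many stable lattices up to scaling. Indeed, fix one such lattice $S$. By irreducibility and compactness, there is an $a$ such that $\cB y\supset p^aS$ for all $y\in S\setminus pS$. Every stable lattice can then be scaled to lie between $p^aS$ and $S$.

Call two $N$-stable lattices $P,P_1\subset V$ equivalent if $\gr_jP_1=p^{a_j}\gr_jP$ for some integers $a_j$, and $P/p^{2\kappa}\cong P_1/p^{2\kappa}$ as filtered $\cB$-modules. Since $\cB$ is finite over $\Z_p$, there are finitely many equivalence classes. We show that $\delta$ is constant on each.

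Let $P,P_1$ be equivalent. After scaling, we may assume $P_1\subset P$. Repeated use of Lemma \ref{lem:exact}, followed by Lemma \ref{lem:deg}(1), gives
\[
\deg_\tau(P/P_1)=\sum_j\deg_\tau(\gr_jP/\gr_jP_1)=\sum_ja_j\,b_\tau(\gr_jV).
\]
By Lemmas \ref{lem:det} and \ref{lem:isotypic} with $d=1$, the integral of $b_\tau(\gr_jV)$ is $\frac w2\dim\gr_jV$. Hence the integral of $\deg_\tau(P/P_1)$ is $\frac w2\ell(P/P_1)$, which means that $\delta(P_1)=\delta(P)$.
\end{proof}

\subsection{Growth of the height}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(2)]
By part (1) and Lemma \ref{lem:descent}, it suffices to find an $m_0$ as in that lemma. Suppose there is none. Then there are lattices $\Lambda_i$ with $m(\Lambda_i)\to\infty$ and
\begin{equation}\label{eq:bad}
\delta(\Lambda_i+p^k\Lambda_i^+)-\delta(\Lambda_i^+)<\beta k\qquad\text{for all }i\text{ and all }k\ge1 .
\end{equation}

\emph{Step 1: passing to a limit.} Identify each $\Lambda_i^+$ with $P=\Z_p^n$ by choosing a basis. We obtain algebra homomorphisms $\rho_i:\cB\to\End(P)$. After passing to a subsequence, they converge to a homomorphism $\rho$, and for each $k$ the submodule $\Lambda_i+p^kP$ is independent of $i$ for large $i$. These submodules are compatible as $k$ varies, so they have the form $L+p^kP$ for one submodule $L\subset P$.

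Regard $P$ as a $\cB$-module through $\rho$. Then $U=P[1/p]$ has the same character as $V$. Since $\Lambda_i$ generates $P$ under $\rho_i$, reduction modulo $p$ shows that $L$ generates $P$ under $\rho$. The rank $d$ of $L$ is less than $n$. Otherwise $p^aP\subset L$ for some $a$, so $p^aP\subset\Lambda_i+p^{a+1}P$ for large $i$, and Nakayama's lemma would give $m(\Lambda_i)\le a$. Therefore $W=L[1/p]$ is nonzero and is not $N$-stable. Define $x$, $X$ and $t_\tau$ as in \S\ref{ss:gap}.

Put $D_k(\tau)=\deg_\tau(P/(L+p^kP))$. Fix $k$ and take $i$ so large that $\rho_i\equiv\rho\bmod p^{k+\kappa}$ and $\Lambda_i+p^kP=L+p^kP$. By Lemma \ref{lem:cong},
\[
D_k(\tau)=\deg_\tau\bigl(\Lambda_i^+/(\Lambda_i+p^k\Lambda_i^+)\bigr)\quad\text{for all }\tau .
\]
In particular $D_k$ is locally constant, and \eqref{eq:bad} becomes
\begin{equation}\label{eq:badlimit}
\frac w2\,\ell\bigl(P/(L+p^kP)\bigr)-\int_\Omega D_k(\tau)\,d\tau<\beta k .
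\end{equation}

\emph{Step 2: the limiting slope.} Put $D=\limsup_kD_k/k$. We have $0\le D_k/k\le wn$, and the length in \eqref{eq:badlimit} is $k(n-d)+O(1)$. Dividing by $k$ and using Fatou's lemma, we get
\[
\frac w2(n-d)-\int_\Omega D(\tau)\,d\tau\le\beta .
\]
Let $\tilde N\subset\Gal_F$ be the preimage of $N$. For $\sigma\in\tilde N$, equation \eqref{eq:transport} and Lemma \ref{lem:HT} give
\[
D(\tau\sigma)\le\frac{wn}2-\wt_\tau(\sigma x).
\]
The vectors of $X$ with $\wt_\tau<t_\tau$, together with $0$, form a proper subspace. So for each $\tau$, Proposition \ref{prop:escape} shows that $\wt_\tau(\sigma x)=t_\tau$ for almost all $\sigma$. The measure on $\Omega$ is $\tilde N$-invariant, so Fubini's theorem gives $\int D\le wn/2-\int t_\tau$. Hence
\[
\int_\Omega t_\tau\,d\tau-\frac{wd}2\le\beta<\gamma ,
\]
contrary to Proposition \ref{prop:gap}.
\end{proof}

\section{Main result: varying prime case}\label{sec:varying}

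\begin{theorem}\label{thm:varying}
Let $0<\beta<\gamma$. For all $p$ sufficiently large in terms of $M$ and $\beta$, the function $\delta$ vanishes on $N$-stable lattices, and $\delta(\Lambda)\ge\beta m(\Lambda)$ for every lattice $\Lambda\subset V$.
\end{theorem}

\subsection{Bound for large primes}

\begin{proof}[Proof of Theorem \ref{thm:varying}]
Let $P$ be an $N$-stable lattice and let $pP\subsetneq\Lambda'\subset P$. Apply \S\ref{ss:gap} to $U=P/p$ and $W=\Lambda'/pP$, of dimension $d$. By \eqref{eq:delta} and Lemma \ref{lem:tame}(1),
\begin{equation}\label{eq:modp}
\delta(\Lambda')-\delta(P)=\delta(\Lambda')-\delta(pP)=\int_\Omega\wt_\tau(x)\,d\tau-\frac{wd}2 .
\end{equation}

If $\Lambda'$ is $N$-stable, then $\dim X=1$, and $\wt_\tau(x)=t_\tau$ by Lemma \ref{lem:tame}(2). Proposition \ref{prop:gap} gives $\delta(\Lambda')=\delta(P)$. Any $N$-stable lattice $P_1\subset T$ is joined to $T$ by the chain of $N$-stable lattices $P_1+p^jT$, whose successive quotients are killed by $p$. So $\delta$ vanishes on $N$-stable lattices.

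Suppose that $\Lambda'$ is not $N$-stable. Replacing $\Lambda'$ by $\sigma\Lambda'$, for $\sigma\in N$, leaves the left side of \eqref{eq:modp} unchanged. Average over $\sigma$, and fix a small $\eps>0$. For large $p$, Lemma \ref{lem:tame}(2) and Propositions \ref{prop:escape} and \ref{prop:gap} give
\begin{align*}
\delta(\Lambda')-\delta(P)&=\int_\Omega\int_N\wt_\tau(\sigma x)\,d\sigma\,d\tau-\frac{wd}2\\
&\ge(1-\eps)\Bigl(1-\frac1p\Bigr)\int_\Omega t_\tau\,d\tau-\frac{wd}2\ \ge\ \gamma-\Bigl(\eps+\frac1p\Bigr)wn .
\end{align*}
This is at least $\beta$ if $\eps$ is small and $p$ is large, uniformly in $P$ and $\Lambda'$.

Now let $m(\Lambda)>0$. The lattice $\Lambda+p\Lambda^+$ generates $\Lambda^+$ over $\cB$, and it differs from $\Lambda^+$ by Nakayama's lemma. So it is not $N$-stable, and \eqref{eq:step} holds with $k=1$. Apply Lemma \ref{lem:descent} with $\delta_0=m_0=0$.
\end{proof}

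\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume $\eps<\gamma$. By Theorems \ref{thm:fixed} and \ref{thm:varying} and by \eqref{eq:upper}, there are constants $c_p\ge0$, zero for almost all $p$, such that every lattice satisfies
\[
(\gamma-\eps)m(\Lambda)-c_p\le\delta_p(\Lambda)\le\frac{wn}4m(\Lambda)+c_p .
\]
Take $\Lambda=T'_p$, multiply by $\log p$, and sum using \eqref{eq:isog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first count the heights with a given conductor. Let $m(\Lambda)=m$ and put $j=m+\kappa_p$. By Lemma \ref{lem:cong}, the difference $\delta(\Lambda)-\delta(\Lambda^+)$ depends only on the isomorphism class of the $\cB$-module $\Lambda^+/p^j$ together with its subgroup $\Lambda/p^j\Lambda^+$. As $\cB$ has rank at most $n^2$, the group $(\Z/p^j)^n$ has at most $p^{jn^4}$ structures of $\cB$-module. It has at most $p^{jn^2}$ subgroups. The term $\delta(\Lambda^+)$ takes finitely many values by Theorem \ref{thm:fixed}, and for large $p$ both it and $\kappa_p$ vanish.

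Thus $\delta_p$ takes at most $A_p\,p^{m(n^4+n^2)}$ values on lattices with $m(\Lambda)=m$, where $A_p$ is a constant equal to $1$ for almost all $p$. By \eqref{eq:isog}, the motives of conductor $f$ have at most $(\prod_pA_p)f^{n^4+n^2}$ heights. Theorem \ref{thmB} with $\eps=\gamma/2$ shows that $h(M')<c$ implies $\log f(M')\le2(c+c_0)/\gamma$. Summing over $f$ proves that $H(c)$ is finite and gives the upper bound for its size.

If $M$ has only one nonzero Hodge number, all weights equal $w/2$. Each inertia group above $p$ then acts by $\omega^{-w/2}$, as in the proof of Lemma \ref{lem:scalar}. Any inclusion $\Lambda'\subset\Lambda$ is a direct sum of inclusions of rank one, so $\deg_\tau(\Lambda/\Lambda')=\frac w2\ell(\Lambda/\Lambda')$. Hence $\delta_p=0$ for all $p$.

Otherwise $w>0$, and for large $p$ Theorem \ref{thm:FL} shows that $N$ does not act on $T/p$ by scalars. So some lattice between $pT$ and $T$ has $m=1$. By Theorem \ref{thm:varying} and \eqref{eq:upper}, it gives a height $h(M)+r_p\log p$ with $r_p\in\Q$ and $0<r_p\le wn/4$. These numbers are distinct for distinct primes, and Chebyshev's estimate gives the lower bound for $\#H(c)$.
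\end{proof}

\section{Isomorphism classes}\label{sec:iso}

We now prove Theorem \ref{thmC}. Fix $\Qbar\subset\mathbb C$, and let $M_B$ be the Betti realization. An ample class on $\mathcal X$ gives a polarization of $\mathbf M$ compatible with all realizations. So $\cE\subset\End(M_B)$ has a positive involution and is semisimple. Let $A$ be its commutant in $\End(M_B)$. Then $A$ is semisimple with commutant $\cE$, and $\cA_p=(A\otimes\Q_p)\cap\End(T_p)$. The algebra $\cE$ commutes with an open subgroup of $\Gamma$, hence with the connected group $G_p$, and so $\cB_p\subset\cA_p$. None of $A$, $\cA_p$, $\cB_p$ changes when $M$ is replaced by $M^{\oplus k}$.

\subsection{The criterion}

Given Theorem \ref{thmB}, the argument follows the classical one of Tate, Zarhin and Faltings \cite{Fal}.

Assume (1). The members of $\mathscr I(M^{\oplus n})_{\Qbar}$ of conductor $1$ have bounded height, so they form finitely many isomorphism classes. Automorphisms of $\mathbf M^{\oplus n}$ commute with $A$. Hence there is one integer $a\ge1$ such that, for every $p$, the set $a\cA_p$ preserves every $N_p$-stable lattice in $T_p[1/p]^{\oplus n}\cong\End(T_p)[1/p]$. The lattices $\cB_p+p^j\End(T_p)$ are $N_p$-stable and contain $1$. Letting $j\to\infty$, we get $a\cA_p\subset\cB_p$ for all $p$, which is (2).

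Assume (2). It suffices to treat $k=1$. The ring $A\cap\prod_p\cB_p$ is an order in $A$ with completions $\cB_p$. The members of conductor $1$ correspond to the lattices in $M_B$ stable under this order. By the Jordan--Zassenhaus theorem they form finitely many orbits under $\cE^\times$. Choose representatives lying between $a\hat T$ and $\hat T$, for some $a\geq 1$. Any $\hat T'$ of conductor $f$ lies between $f\hat T^+$ and $\hat T^+$, where $\hat T^+=\prod_p\cB_pT'_p$ has conductor $1$. After applying an element of $\cE^\times$, we thus have
\[
af\,\hat T\subset\hat T'\subset\hat T .
\]
Together with Theorem \ref{thmB}, this proves (1). It also gives an isogeny $M'\to M$ whose cokernel has exponent at most $af(M')$. Conversely, if $r\hat T\subset\hat T'\subset\hat T$, then $r\cB_pT'_p\subset T'_p$ for all $p$, so $f(M')\le r$. Since the conductor is invariant under $\cE^\times$, the least exponent lies between $f(M')$ and $af(M')$.

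\subsection{The criterion under the Mumford--Tate conjecture}

Assume the hypotheses of \cite[Theorem B]{Lin}, and let $G\subset\GL(M_B)$ be the Mumford--Tate group. Condition (1) does not depend on $F$, so we may enlarge $F$. We use the following consequences of these hypotheses \cite[\S\S5.2, 5.4]{Lin}.
\begin{enumerate}
\item[(a)] $G_p=G_{\Q_p}$ for all $p$. There is a central isogeny $G'\to G$ of connected groups such that $\Gamma$ contains the image of $G'(\Z_p)$ for almost all $p$.
\item[(b)] For each $p$, the conjugates of the Hodge--Tate cocharacters at the various $\tau$ generate $G_C$.
\item[(c)] $\cE$ is the commutant of $G$, because Hodge endomorphisms are absolute Hodge and de Rham. Thus $A$ is the linear span of $G$.
\end{enumerate}

The Zariski closure of $N_p$ is normal in $G_{\Q_p}$, and the Hodge--Tate cocharacters factor through it. By (b) it equals $G_{\Q_p}$, so $\cB_p$ has finite index in $\cA_p$ by (c). It remains to prove equality for large $p$.

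For large $p$, the group $G$ extends to a reductive subgroup scheme of $\GL(T_p)$. Let $\bar N\subset\bar\Gamma\subset G(\F_p)$ be the reductions of $N$ and $\Gamma$. By (a) and Lang's theorem, $\bar\Gamma$ has bounded index in $G(\F_p)$. It contains the image $S$ of $G^{\mathrm{sc}}(\F_p)$, where $G^{\mathrm{sc}}$ is the simply connected cover of the derived group.

Let $H$ be a simple factor of $G^{\mathrm{ad}}_{\Z_p}$, and let $S_H\subset S$ be the image of $H^{\mathrm{sc}}(\F_p)$. For $p\ge5$, the group $S_H$ is quasi-simple and normal in $G(\F_p)$, and its image in $H(\F_p)$ has trivial centralizer. By (b), the crystalline representation $\operatorname{Lie}H_{\Q_p}$, whose weights lie in $[-w,w]$, has a nonzero weight at some $\tau$. Theorem \ref{thm:FL}, applied to a Tate twist, shows that $\bar N$ has nontrivial image in $H(\F_p)$. Hence $[\bar N,S_H]$ is a noncentral normal subgroup of $S_H$, so it equals $S_H$. It is contained in $\bar N$ because $\bar N$ is normal in $\bar\Gamma$. Thus $S\subset\bar N$.

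The quotient $G(\F_p)/S$ is abelian of order prime to $p$. Since inertia away from $p$ acts unipotently, $\bar\Gamma/\bar N$ is the Galois group of an abelian extension of $F$ unramified at all finite places. Its order is at most the narrow class number of $F$. So the index of $\bar N$ in $G(\F_p)$ is bounded independently of $p$.

For almost all $p$, the variety $G_{\F_p}$ is geometrically irreducible of bounded degree and spans $\cA_p/p$. It has $(1+o(1))p^{\dim G}$ rational points, of which any hyperplane in $\cA_p/p$ contains $O(p^{\dim G-1})$. Therefore $\bar N$ spans $\cA_p/p$ for large $p$, and $\cB_p=\cA_p$ by Nakayama's lemma. This proves (2) and completes the proof of Theorem \ref{thmC}.\qed

\begin{thebibliography}{LWE20}

\bibitem[CP19]{CP} C.~Cornut and M.~Peche Irissarry, \emph{Harder--Narasimhan filtrations for Breuil--Kisin--Fargues modules}, Ann. H. Lebesgue \textbf{2} (2019).

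\bibitem[Del74]{Del} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem[Fal83]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[FL82]{FL} J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{15} (1982).

\bibitem[Kat14]{Kat} K.~Kato, \emph{Heights of motives}, Proc. Japan Acad. Ser. A \textbf{90} (2014).

\bibitem[KaM74]{KaM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974).

\bibitem[Kis06]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[KM]{KM} M.~Kisin and L.~Mocz, work on the Northcott property in isogeny classes of abelian varieties; statements and numbering as quoted in \cite{Lin}.

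\bibitem[Kos15]{Kos} T.~Koshikawa, \emph{On heights of motives with semistable reduction}, arXiv:1505.01873.

\bibitem[LP92]{LP} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992).

\bibitem[LWE20]{LWE} B.~Levin and C.~Wang-Erickson, \emph{A Harder--Narasimhan theory for Kisin modules}, Algebr. Geom. \textbf{7} (2020).

\bibitem[Lin25]{Lin} A.~Lin, \emph{Finiteness of heights in isogeny classes of motives with semistable reduction}, arXiv:2510.10403.

\bibitem[Liu07]{Liu07} T.~Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{40} (2007).

\bibitem[Liu18]{Liu18} T.~Liu, \emph{Compatibility of Kisin modules for different uniformizers}, J. reine angew. Math. \textbf{740} (2018).

\bibitem[Moc17]{Moc} L.~Mocz, \emph{A new Northcott property for Faltings height}, arXiv:1709.06098.

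\bibitem[NT91]{NT} Y.~Nakkajima and Y.~Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. reine angew. Math. \textbf{419} (1991).

\bibitem[R\'em22]{Rem} G.~R\'emond, \emph{Propri\'et\'es de la hauteur de Faltings}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022).

\bibitem[Ser72]{Ser} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[SU99]{SU} L.~Szpiro and E.~Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\Qbar$-isog\'enie de courbe elliptique}, Duke Math. J. \textbf{97} (1999).

\end{thebibliography}

\end{document}
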